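# Triviality of the two-dimensional stochastic wave equation for every defocusing polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh, Okamoto and Robert proved that solutions of the unrenormalized stochastic wave equation on $\mathbb T^2$ tend to zero as the noise cutoff is removed. They assumed a cubic nonlinearity, positive damping, and initial data containing the stationary Gaussian field. We remove all three assumptions. For every defocusing polynomial, the solutions converge to the mean of its roots. In the cubic case we also identify an Airy initial layer and prove uniform convergence away from it. For focusing powers we prove that the lifespan tends to zero. The main argument is a non-perturbative free energy estimate at a time-dependent temperature.

## 1. Introduction

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, let $\xi=\partial_tW$ be space-time white noise, and let $P_N$ project onto frequencies $|n|\le N$. We study
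$$
\partial_t^2u_N+\gamma\partial_tu_N-\Delta u_N+f(u_N)=\alpha_NP_N\xi,\qquad \gamma\ge0, \tag{1}
$$
throughout the *strong noise regime*
$$
\sup_N|\alpha_N|<\infty,\qquad L:=\alpha_N^2\log N\to\infty .
$$
A real polynomial $f(u)=\sum_{j\le 2k+1}a_ju^j$ is *defocusing* if $k\ge1$ and $a_{2k+1}>0$. For such $f$ and fixed $N$, equation (1) is globally well posed in $\mathcal H^1=H^1\times L^2$ by the usual energy argument.

Fix $(u_0,u_1)\in\mathcal H^1$. We consider two kinds of initial data.

* **Cold data:** the deterministic pair $(u_0,u_1)$.
* **Warm data:** $(u_0,u_1)+\sqrt\vartheta\,\alpha_N\big((\lambda_N-\Delta)^{-1/2}P_N\xi_0,\ P_N\xi_1\big)$. Here $\vartheta>0$, $\lambda_N\asymp L^k$, and $\xi_0,\xi_1$ are spatial white noises, independent of each other and of $\xi$.

### Previous results

Hairer, Ryser and Weber [HRW] proved triviality for the cubic Allen–Cahn equation. For wave equations, triviality results are known for bounded nonlinearities [AHR, ORSW], and for the unforced cubic equation with rough random data [OPT].

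To my knowledge, the best result for (1) with a polynomial nonlinearity is [OOR, Theorem 1.1]. It treats $f=u^3$, $\gamma=1$, and warm data with $\vartheta=\frac12$ and a particular $\lambda_N\sim\frac3{4\pi}L$. Its conclusion is that $u_N\to0$ in probability in $H^{-\varepsilon}([0,T];H^{-\varepsilon})$. Remark 1.2 of [OOR] leaves four cases open and discusses their difficulties: no damping, deterministic data, higher degree, and the focusing sign.

### New results

**Theorem 1.** Let $f$ be any defocusing polynomial, let $\gamma\ge0$, and take cold or warm data. Put
$$c_f=-\frac{a_{2k}}{(2k+1)a_{2k+1}}.$$
For all $T,\varepsilon>0$ there is $c>0$ such that
$$
L^{c}\,\|u_N-c_f\|_{H^{-\varepsilon}([0,T];H^{-\varepsilon}(\mathbb T^2))}\to0\quad\text{in probability.}
$$

This contains [OOR, Theorem 1.1] and settles the first three cases simultaneously. For cubic equations with deterministic data, the topology can also be strengthened.

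**Theorem 2.** Let $f=u^3+a_1u+a_0$, let $\gamma\ge0$, and take cold data. Put $\Lambda=3L/4\pi$. Let $\mathcal A$ solve the Airy equation $\mathcal A''(r)+r\mathcal A(r)=0$ with $\mathcal A(0)=1$, $\mathcal A'(0)=0$. For all $T,\varepsilon>0$,
$$
\sup_{0\le t\le T}\|u_N(t)-\mathcal A(\Lambda^{1/3}t)u_0\|_{H^{-\varepsilon}}\to0\quad\text{in probability.}
$$
In particular, $u_N\to0$ in probability in $C([\delta,T];H^{-\varepsilon})$ for every $\delta>0$.

The sign condition cannot be dropped.

**Theorem 3.** Let $f=-u^{2k+1}$ with $k\ge1$, and let $\gamma\ge0$. Take deterministic data in $H^2\times H^1$ with $u_0\not\equiv0$. Then the maximal existence time of $u_N$ tends to $0$ in probability.

### Method

As in [HRW, OPT, OOR], the noise generates a divergent mass. If the field has variance $s$, the mass is $\lambda\asymp s^k$, and the remaining Wick cubic term has a coefficient of order $s^{k-1}$. Duhamel's formula gains at most $\lambda^{-1/2}$, which leaves $s^{k/2-1}$. So the perturbative argument has no small parameter once $k\ge2$.

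We instead use the relative entropy method of Yau [Y], with a time-dependent temperature. The fixed-time estimates are in the spirit of Barashkov and Gubinelli [BG]. Cold data start at zero temperature, where the Gronwall coefficient behaves like $1/t$ and its constant matters. We lower that constant with a virial inequality for a Wasserstein distance, an idea related to Lu's hypocoercive corrector [Lu]. Jarzynski's identity [J] and Girsanov's theorem then transfer the result from a Galerkin system to (1).

Sections 3–9 prove Theorem 1 for warm data, and for cold data with $k\ge2$. Section 10 proves the remaining case and Theorem 2. Section 11 proves Theorem 3.

## 2. Notation and standard facts

For defocusing $f$, translating and rescaling $u_N$ reduces us to $a_{2k+1}=1$ and $a_{2k}=0$. Let $V'=f$ with $V(0)=0$. Then $V-u^{2k+2}/(2k+2)$ has degree at most $2k$.

We write $\alpha=\alpha_N$ and take $N$ large. Constants are independent of $N$ unless stated otherwise. "With high probability" means with probability tending to $1$.

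**Temperature and mass.** Set $\vartheta=0$ for cold data, and define
$$
\dot\Theta+\gamma\Theta=\tfrac12\alpha^2,\quad \Theta(0)=\vartheta\alpha^2,\qquad b=\frac{\dot\Theta}{\Theta},\qquad \Gamma=\gamma+b=\frac{\alpha^2}{2\Theta},
$$
$$
s=\frac{\Theta\log N}{2\pi},\qquad \lambda=(2k+1)!!\,s^k .
$$
Let $\tau=t$ for cold data and $\tau=1$ for warm data. On $(0,T]$,
$$
\Theta\asymp\alpha^2\tau,\qquad s\asymp L\tau,\qquad |b|+\Gamma\lesssim\tau^{-1},\qquad \dot b=-b\Gamma,\qquad\dot\lambda=kb\lambda .
$$
For cold data, $0<b\le\Gamma$.

**The propagator.** Let $S(t)$ be the fundamental solution of $\partial_t^2+\gamma\partial_t-\Delta$. On $[0,T]$ its symbol satisfies
$$
|S_n|\lesssim\langle n\rangle^{-1},\qquad (\langle n\rangle S_n,\dot S_n)=e^{-\gamma t/2}(\sin t|n|,\cos t|n|)+O(\langle n\rangle^{-1}). \tag{2}
$$
For $t\le1$ its kernel is the nonnegative function
$$e^{-\gamma t/2}\,\frac{\cosh(\frac\gamma2\sqrt{t^2-|x|^2})}{2\pi\sqrt{t^2-|x|^2}}\,\mathbf 1_{|x|<t}.$$
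The function $(1-|x|^2)_+^{-1/2}$ belongs to $L^r$ for $r<2$ and to $B^\delta_{1,1}$ for $\delta<\frac12$. By scaling, for $t\le 1$, $q>2$ and $0<\delta<\frac12$,
$$
\|S(t)\phi\|_\infty\lesssim t^{1-2/q}\|\phi\|_{q},\qquad \|S(t)\phi\|_\infty\lesssim t^{1-\delta}\|\phi\|_{W^{-\delta,\infty}}. \tag{3}
$$
We write $\ell$ for the free solution with data $(u_0,u_1)$, and $\Psi(t)=\alpha\int_0^tS(t-r)P_N\,dW(r)$.

**Wick powers.** Let $z$ be a centered, spatially stationary Gaussian trigonometric polynomial. For a polynomial $G$,
$$
G(z+v)=\sum_{i,j}G_{ij}:\!z^i\!:v^j,\qquad G_{ij}=\frac{\mathbb E\,G^{(i+j)}(z(x))}{i!\,j!}. \tag{4}
$$
If $\mathbb E|\hat z(n)|^2\le a\langle n\rangle^{-2}$, the standard estimate (see the proof of [GKO, Proposition 2.1]) gives
$$
\|:\!z^i\!:\|_{L^q(\Omega;W^{-\delta,\infty})}\lesssim a^{i/2}\qquad(q<\infty,\ \delta>0). \tag{5}
$$

**Entropy.** We use the following facts about relative entropy.

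* *Talagrand's inequality* [T]. If $\nu$ is Gaussian with Cameron–Martin norm $|\cdot|_\nu$, then $\rho$ and $\nu$ have a coupling $(X,Y)$ with $\mathbb E|X-Y|_\nu^2\le2\operatorname{Ent}(\rho|\nu)$.
* *The entropy inequality.* $\int\phi\,d\rho\le\operatorname{Ent}(\rho|\nu)+\log\int e^\phi d\nu$.
* *Girsanov's bound.* A Brownian motion with an added adapted drift $h$ has entropy at most $\frac12\mathbb E\int|h|^2dt$ relative to Wiener measure.

On $P_NL^2$, let $g$ be the standard Gaussian measure and $\nu_a$ the centered Gaussian measure with covariance $(a-\Delta)^{-1}$. Put $\mu=\nu_1\otimes g$.

## 3. The Galerkin system

In Sections 3–9, $u$ denotes a solution in $P_NL^2$ of
$$
\partial_t^2u+\gamma\partial_tu-\Delta u+P_Nf(u)=\alpha P_N\xi,\qquad t_1\le t\le T. \tag{6}
$$

### Initial conditions

For warm data, set $t_1=t_0=0$ and start from the projected data.

For cold data with $k\ge2$, fix a small $\eta\in(0,\frac14)$ and set
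$$
t_*=L^{-k/(k+2)},\qquad s_*=Lt_*,\qquad t_1=L^{-\eta}t_*,\qquad t_0=L^\eta t_* .
$$
Then $t_*^2s_*^k=1$ and $t_*s_*\le1$. In expressions $L^{C\eta}$, the constant $C$ is always independent of $\eta$.

Let $\varsigma$ be the first time at which $\|u_N-\ell-\Psi\|_\infty=\sqrt{s_*}$. On $[0,t_1]$ define
$$
\Phi=\mathbf 1_{t<\varsigma}f(u_N),\qquad \tilde u(t)=\ell(t)+\Psi(t)-\int_0^tS(t-r)\Phi(r)\,dr .
$$
Thus $\tilde u=u_N$ up to time $\varsigma$. Since $\mathbb E\Psi(t,x)^2\lesssim s_*$, we have $\|\Phi(t)\|_{L^q(\Omega\times\mathbb T^2)}\lesssim s_*^{k+1/2}$ for all finite $q$. By (3), for large $q$,
$$
\Big\|\sup_{t\le t_1}\|\tilde u-\ell-\Psi\|_\infty\Big\|_{L^q(\Omega)}\lesssim t_1^{2-2/q}s_*^{k+1/2}=L^{-2\eta}t_1^{-2/q}\sqrt{s_*}=o(\sqrt{s_*}).
$$
Hence $\varsigma>t_1$ with high probability.

Write $P_{>N}=1-P_N$. The linear energy estimate, followed by Sobolev embedding for $P_{>N}\tilde u$, gives
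$$
\Big\|\sup_{t\le t_1}\|P_{>N}(\tilde u,\partial_t\tilde u)\|_{\mathcal H^1}\Big\|_{L^q(\Omega)}\lesssim L^C,\qquad
\sup_{t\le t_1}\|P_N\tilde u(t)\|_{L^q(\Omega\times\mathbb T^2)}\lesssim\sqrt{s_*}. \tag{7}
$$
We put $u=P_N\tilde u$ on $[0,t_1]$ and continue $(u,\partial_tu)$ by (6).

In both cases let $J=[t_0,T]$. Uniformly on $J$,
$$
s\to\infty,\qquad\lambda\tau^2\to\infty . \tag{8}
$$

### Reduction to unit temperature

Set $w=u/\sqrt\Theta$ and $p=\partial_tw$. Since $(\partial_t^2+\gamma\partial_t)\sqrt\Theta=-\frac14b^2\sqrt\Theta$, equation (6) becomes the Langevin system
$$
dw=p\,dt,\qquad dp=-\nabla U_t(w)\,dt-\Gamma p\,dt+\sqrt{2\Gamma}\,P_NdW . \tag{9}
$$
Here $U_t=\frac12\|w\|_{H^1}^2+R_t(w)$, the gradient is taken in $P_NL^2$, and
$$
R_t=\frac1\Theta\int\Big(V(u)-\big(\tfrac12+\tfrac{b^2}8\big)u^2\Big),\qquad
\partial_tR_t=\frac b\Theta\int\Big(\tfrac12uf(u)-V(u)+\tfrac{b\Gamma}4u^2\Big). \tag{10}
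$$
The time derivative is taken at fixed $w$. For fixed $N$, Itô's formula for $\frac12|p|^2+U_t$ shows that $(w,p)$ has bounded moments of all orders on $[t_1,T]$.

Let $\rho_t$ be the law of $(w,p)(t)$ and $\rho_t^w$ its first marginal. Define the free energy and the conditional entropy of the momentum by
$$
F_t(\rho)=\operatorname{Ent}(\rho|\mu)+\int R_t\,d\rho,\qquad K(t)=\operatorname{Ent}(\rho_t|\rho^w_t\otimes g).
$$
We verify in Sections 5 and 6 that $F_{t_1}(\rho_{t_1})<\infty$. Differential inequalities involving $F$ are meant in integrated form, between any two times.

**Lemma 4.**

(a) $\frac d{dt}F_t(\rho_t)\le\mathbb E\,\partial_tR_t-2\Gamma K$.

(b) Start (9) from the finite measure $e^{-R_{t_1}}\mu$, and weight each path by $\exp(-\int_{t_1}^t(\partial_rR_r)(w(r))\,dr)$. The resulting measure at time $t$ is at most $e^{-R_t}\mu$.

*Proof.* On a fine partition of the time interval, alternate the Hamiltonian flow of $\frac12|p|^2+U_t$ with the Ornstein–Uhlenbeck flow $dp=-\Gamma p\,dt+\sqrt{2\Gamma}P_NdW$.

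A Hamiltonian step preserves Lebesgue measure and changes the energy by $\int\partial_rR_r\,dr$. It therefore changes $F$ by $\mathbb E\int\partial_rR_r\,dr$. With the weight, it carries $e^{-R_r}\mu$ at the start of the step to the corresponding measure at the end.

An Ornstein–Uhlenbeck step fixes $w$ and preserves $e^{-R_r}\mu$. By the Gaussian logarithmic Sobolev inequality, applied conditionally on $w$, it multiplies $K$ by at most $e^{-2\int\Gamma}$. It therefore lowers $F$ by at least $2(\int\Gamma)K$, with $K$ evaluated after the step.

The scheme has moments bounded uniformly in the mesh, by the same energy estimate as for (9). The coefficients are locally Lipschitz, so it converges in probability to (9). Both claims pass to the limit by Fatou's lemma and the joint lower semicontinuity of relative entropy. ∎

## 4. Estimates at a fixed time

Fix $t\in J$ and $\lambda'\asymp\lambda$. Take any coupling of $w(t)$ with $\zeta\sim\nu_{\lambda'}$, and write
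$$
z=\sqrt\Theta\,\zeta,\qquad v=u-z,\qquad Q=\mathbb E\int\big(|\nabla v|^2+\lambda v^2+v^{2k+2}\big).
$$
Comparing sums with integrals gives $\mathbb Ez(x)^2=s+O(\log s)$. Also,
$$
s^{k+1-j/2}\,\mathbb E\int|v|^j\lesssim Q\qquad(2\le j\le 2k+2). \tag{11}
$$

**Lemma 5.** For $i\ge1$, $1\le j\le2k+1$ and $\|\varphi\|_{C^1}\le1$,
$$
s^{k+1-(i+j)/2}\,\mathbb E\Big|\int:\!z^i\!:v^j\varphi\Big|\lesssim(\lambda Q)^{1/2}+s^{-1/2}Q .
$$

*Proof.* Put $m=\sqrt\lambda$, $\tilde v=v/\sqrt s$ and $\tilde Q=Q/s^{k+1}$. Then $\mathbb E\|\nabla\tilde v\|_2^2\lesssim m^2\tilde Q$, and $\mathbb E\int|\tilde v|^a\lesssim\tilde Q$ for $2\le a\le2k+2$.

Take $r=2$ if $j=1$, and $r=1+\frac1{2j}$ otherwise. For small $\delta>0$, both $jr$ and $r(j-\delta)/(1-r\delta/2)$ lie in $[2,2k+2]$. Use $|x^j-y^j|\lesssim|x-y|^\delta(|x|+|y|)^{j-\delta}$ and Hölder's inequality. With norms in $L^r(\Omega\times\mathbb T^2)$, we get
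$$
\|\tilde v^j\|\lesssim\tilde Q^{1/r},\qquad\|\tilde v^j(\cdot+y)-\tilde v^j\|\lesssim(m|y|)^\delta\tilde Q^{1/r}.
$$
The same bounds hold for $\tilde v^j\varphi$. Let $\Delta_0$ be a smooth projection onto $|n|\lesssim m$, and let $\Delta_l$, $l\ge1$, be Littlewood–Paley projections onto $|n|\asymp2^lm$. It follows that $\|\Delta_l(\tilde v^j\varphi)\|\lesssim2^{-l\delta}\tilde Q^{1/r}$.

The Fourier coefficients of $:\!z^i\!:$ are uncorrelated, with variance at most
$$
C\sum_{n_1+\dots+n_i=n}\ \prod_{a=1}^i(\lambda+|n_a|^2)^{-1}\lesssim m^{-2}\langle n/m\rangle^{-2+\delta}.
$$
Hypercontractivity gives $\|\Delta_l:\!z^i\!:\|_{L^{r'}(\Omega\times\mathbb T^2)}\lesssim2^{l\delta/2}$. Summing over $l$,
$$\mathbb E\Big|\int:\!z^i\!:\tilde v^j\varphi\Big|\lesssim\tilde Q^{1/r}\le\tilde Q^{1/2}+\tilde Q.$$
Multiply by $s^{k+1-i/2}\le s^{k+1/2}$. ∎

Write $X\approx Y$ if, for each $\theta>0$ and all large $N$,
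$$|X-Y|\le\theta Q+C_\theta\lambda,$$
uniformly in $t\in J$ and in the coupling. For a polynomial $G$, define
$$
[G]=\mathbb E\int G(u)-\mathbb E_{\zeta\sim\nu_\lambda}\int G(\sqrt\Theta\,\zeta).
$$
This quantity does not depend on the coupling. Finally, let
$$
M(v)=\sum_{j=2}^{k+1}c_js^{k+1-j}v^{2j},\qquad c_j=\frac{(2k+1-2j)!!}{2k+2}\binom{2k+2}{2j}>0 .
$$
The same formula with $j=1$ gives $c_1s^k=\lambda/2$.

**Lemma 6.** We have
$$
[V]\approx\mathbb E\int\big(\tfrac\lambda2v^2+M(v)\big),\qquad
\mathbb E\int vf(u)\approx\mathbb E\int\big(\lambda v^2+vM'(v)\big), \tag{12}
$$
$$
\lambda\,\mathbb E\int zv\approx0,\qquad\lambda[u^2]\approx\lambda\,\mathbb E\int v^2,\qquad[\tfrac12uf-V]\approx k[V]. \tag{13}
$$
Moreover,
$$
\mathbb E\Big|\int(f(u)-\lambda u)\varphi\Big|\lesssim s^{-1/2}(Q+\lambda)\|\varphi\|_{C^1}. \tag{14}
$$

*Proof.* Replacing $\nu_\lambda$ by $\nu_{\lambda'}$ changes the pointwise variance by $O(1)$. It therefore changes $\lambda[u^2]$, and $[G]$ for $\deg G\le2k+2$, by $O(\lambda)$.

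Now expand by (4). Terms containing both a positive Wick power and a positive power of $v$ are $\approx0$ by Lemma 5. Pure Wick powers have mean zero. For pure powers of $v$, the coefficients are
$$V_{01}=O(s^{k-1}),\qquad V_{0,2j}=(c_j+o(1))s^{k+1-j},\qquad V_{0j}=o(s^{k+1-j/2})\quad(j\ge3\text{ odd}).$$
With (11), this gives (12) and the first two relations in (13). The same expansion gives $[G]\approx0$ whenever $\deg G\le2k$. Applying this to $G=\frac12uf-(k+1)V$ gives the last relation in (13).

For (14), expand $f(u)-\lambda u$ and take $\|\varphi\|_{C^1}=1$. Mixed terms are bounded by Lemma 5, and the terms $v^j$ with $j\ge2$ by (11). By (5), the terms $:\!z^i\!:$ with $i\ge2$ contribute $O(s^{k-1/2})$. The constant term is $O(s^{k-1})$, because $a_{2k}=0$. The coefficient of $z+v$ is $\mathbb Ef'(z(x))-\lambda=O(s^{k-1}\log s)$, and $\mathbb E|\int(z+v)\varphi|\lesssim1+(Q/\lambda)^{1/2}$. ∎

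## 5. The excess free energy

On $J$, define
$$
\mathcal E(t)=\Theta\big(F_t(\rho_t)-F_t(\nu_\lambda\otimes g)\big),\qquad H(t)=\operatorname{Ent}(\rho_t^w|\nu_\lambda).
$$
Changing the Gaussian reference measure, and then using (8), (12) and (13), we find
$$
\mathcal E=\Theta K+\Theta H+[V]-\tfrac12\big(\lambda+\tfrac{b^2}4\big)[u^2]\ \approx\ \Theta K+\Theta H+\mathbb E\int M(v). \tag{15}
$$
Choose $\lambda'=\lambda$ and the Talagrand coupling, for which $\frac12\mathbb E\int(|\nabla v|^2+\lambda v^2)\le\Theta H$. The right side of (15) then controls $Q$. It is also at least $\mathbb E\int(\frac\lambda2v^2+M(v))$. Hence, for a large constant $C_0$, the quantity $A=\mathcal E+C_0\lambda$ satisfies
$$
\lambda+Q+\Theta K+|[V]|\lesssim A,\qquad [V]\le\mathcal E+\theta A+C_\theta\lambda . \tag{16}
$$
Here and below, $\theta>0$ is arbitrary and $N$ is large depending on $\theta$.

We next differentiate $F_t(\nu_\lambda\otimes g)$. Its derivative with respect to the variance $(\lambda+|n|^2)^{-1}$ of one real Fourier mode is
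$$\tfrac12\big(\mathbb Ef'(z(x))-\lambda-\tfrac{b^2}4\big)=O(\lambda).$$
Also $\sum_n|\partial_t(\lambda+|n|^2)^{-1}|\lesssim|\dot\lambda|/\lambda\lesssim1/\tau$. Therefore
$$
\frac d{dt}F_t(\nu_\lambda\otimes g)=\int\partial_tR_t\,d\nu_\lambda+O(\lambda/\tau).
$$
Combining this with Lemma 4(a), (8), (10) and (13) gives
$$
\mathcal E'\le b\big(\mathcal E+k[V]\big)-2\Gamma\Theta K+\tau^{-1}(\theta A+C_\theta\lambda). \tag{17}
$$
In particular,
$$
A'\le CA/\tau. \tag{18}
$$

The main estimate of the paper is the following.

**Proposition 7.** On $J$, we have $A\lesssim\lambda$ for warm data, and $A\lesssim L^{C\eta}\lambda/t$ for cold data with $k\ge2$.

*Proof for warm data.* Given $w(0)$, the variable $p(0)$ is a standard Gaussian shifted by $\Theta^{-1/2}(P_Nu_1-\frac b2u(0))$. Hence $\Theta K(0)\lesssim1+s\lesssim\lambda$. The formula for the relative entropy of two Gaussians gives
$$
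\Theta H(0)\lesssim\lambda\|u_0\|_{H^1}^2+\sum_n\frac{\lambda^2}{(\lambda+|n|^2)^2}\lesssim\lambda .
$$
Apply (15) with $\lambda'=\lambda_N$ and $v=P_Nu_0$, for which $Q\lesssim\lambda$. This gives $A(0)\lesssim\lambda$, and (18) completes the proof. ∎

The cold case occupies the next two sections.

## 6. Cold data: the initial layer

**Lemma 8.** We have $A(t_0)\lesssim L^{C\eta}s_*^{k+1}$ and $\sup_{t\le t_0}\mathbb E\int u^{2k+2}\lesssim L^{C\eta}s_*^{k+1}$.

*Proof.* Put $\Xi=L^{4\eta}s_*^{k+1}$, so that $\Xi\ge t_1^{-2-2/k}$. We first show that
$$
\Theta(t_1)\operatorname{Ent}(\rho_{t_1}|\mu)\lesssim\Xi . \tag{19}
$$

Let $\mu^0$ be the Gaussian law of $(w,p)(t_1)$ when $u$ is replaced by $\Psi$. Choose a smooth $\chi$ equal to $1$ near $0$ and to $0$ near $1$. The process $u-\chi(t/t_1)P_N\ell$ has zero initial data and the same final data as $u$. It solves the equation for $\Psi$ with an additional adapted force, whose $L^2$ norm is at most $\|\Phi\|_2+Ct_1^{-2}$. Girsanov's bound gives
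$$
\Theta(t_1)\operatorname{Ent}(\rho_{t_1}|\mu^0)\lesssim t_1^2\big(s_*^{2k+1}+t_1^{-4}\big)\lesssim\Xi .
$$

Under $\mu$, the pair $(\langle n\rangle w_n,p_n)$ of a real Fourier mode has covariance $I$. Under $\mu^0$ its covariance is
$$
\Sigma_n=\frac{\alpha^2}{\Theta(t_1)}\int_0^{t_1}x_nx_n^{\mathsf T}dr,\qquad x_n=\big(\langle n\rangle S_n,\ \dot S_n-\tfrac12b(t_1)S_n\big).
$$
If $t_1|n|\ge C_1$, with $C_1$ large, then (2) gives $\Sigma_n=I+O((t_1|n|)^{-1})$.

If $t_1|n|\le C_1$, consider the Gram matrix of $S_n/t_1$ and $\dot S_n$ in $L^2([0,t_1],dr/t_1)$. These functions are linearly independent, since $S_n(0)=0$ and $\dot S_n(0)=1$. After rescaling time, the matrix depends continuously on the bounded parameters $t_1|n|$ and $\gamma t_1$. It is therefore bounded above and below, and $ct_1^2I\le\Sigma_n\le CI$.

For a small fixed $\beta>0$, summing over the eigenvalues $x$ of all the $\Sigma_n$ gives
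$$
\log\int\Big(\frac{d\mu^0}{d\mu}\Big)^\beta d\mu^0=-\frac12\sum_x\Big(\beta\log x+\log\big(1-\beta(x-1)\big)\Big)\lesssim t_1^{-2}\log N .
$$
Indeed, each summand is $O((x-1)^2)$ near $x=1$, and is always $O(\log(1/t_1))$. The entropy inequality with $\phi=\beta\log(d\mu^0/d\mu)$ now yields
$$
\operatorname{Ent}(\rho_{t_1}|\mu)\le(1+\beta^{-1})\operatorname{Ent}(\rho_{t_1}|\mu^0)+Ct_1^{-2}\log N .
$$
Since $\Theta(t_1)t_1^{-2}\log N\asymp L/t_1\le\Xi$, this proves (19).

For $t\ge t_1$, Young's inequality gives $t^{-2}u^2\le\theta u^{2k+2}+C_\theta\Xi$. Hence
$$\Theta R_t\ge c\int u^{2k+2}-C\Xi.$$
Put $B=\Theta F_t(\rho_t)+2C\Xi$. Then $B\gtrsim\Xi+\mathbb E\int u^{2k+2}$. Lemma 4(a) and (10) give $B'\le CB/t$, with $C$ independent of $\eta$. By (7) and (19), $B(t_1)\lesssim\Xi$. Since $t_0/t_1=L^{2\eta}$, we get $B\lesssim L^{C\eta}\Xi$ on $[t_1,t_0]$. Together with (7) and $\Theta F_{t_0}(\nu_\lambda\otimes g)\ge-C\Xi$, this proves the lemma. ∎

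## 7. Cold data: a Wasserstein virial inequality

Put
$$Y=\frac{\Theta A}{\alpha^2\lambda}\asymp\frac{tA}\lambda,\qquad\omega=\frac{b\Theta}{\alpha^2\lambda}\asymp\frac1\lambda.$$
Since $k\ge2$, we may use (16) to bound $(k-2)[V]$ in (17). Using also $\Gamma\ge b$ and $(\Theta/\lambda)'=(1-k)b\,\Theta/\lambda$, we obtain
$$
Y'\le2\omega\big([V]-\Theta K\big)+\theta Y/t+C_\theta . \tag{20}
$$
The next lemma shows that the first term is negligible on average.

**Lemma 9.** For every $\theta>0$, all large $N$, and every interval $[a,2a]\subset J$,
$$
\int_a^{2a}2\omega\big([V]-\Theta K\big)\,dt\le\theta Y(a)+C_\theta a .
$$

*Proof.* By (18), $A\lesssim A(a)$ on $[a,2a]$. Fix $\lambda'=\lambda(a)$. Let $G\sim g$ be independent of everything else, and define the continuous function
$$
\psi(t)=\tfrac12W_2^2\big(\operatorname{Law}(w(t)+\kappa G),\nu_{\lambda'}\big).
$$
Here $W_2$ is the Wasserstein distance for the $L^2$ norm $|\cdot|$, and $\kappa>0$ is chosen small depending on $N$. We have $W_2^2(\nu_\lambda,\nu_{\lambda'})\lesssim\sum_n\lambda^2(\lambda+|n|^2)^{-3}\lesssim1$. So (16) gives
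$$
\Theta\psi\lesssim A/\lambda . \tag{21}
$$

*Step 1: a bound for second differences.* In this step $N$, $\kappa$ and $t\in(a,2a)$ are fixed, and $h\to0$.

By Brenier's theorem there is an optimal coupling in which $\zeta\sim\nu_{\lambda'}$ is a function of $w(t)+\kappa G$. Apply Talagrand's inequality conditionally on $w(t)$. This gives $q\sim g$, independent of $(w(t),G)$, with $\mathbb E|p(t)-q|^2\le2K(t)$.

Let $\mathsf D=(\lambda'-\Delta)^{1/2}$. The variable $\zeta_r=\cos(r\mathsf D)\zeta+\mathsf D^{-1}\sin(r\mathsf D)q$ has law $\nu_{\lambda'}$ for every $r$. Set $y_r=w(t+r)+\kappa G-\zeta_r$. Then $\psi(t+r)\le\frac12\mathbb E|y_r|^2$, with equality at $r=0$. Hence
$$
\psi(t+h)+\psi(t-h)-2\psi(t)\le h^2\,\mathbb E|p-q|^2+\mathbb E\langle y_0,y_h+y_{-h}-2y_0\rangle+o(h^2).
$$
By (9), in $L^2(\Omega)$,
$$
y_h+y_{-h}-2y_0=h^2\big(\mathsf D^2\zeta-\nabla U_t(w)-\Gamma p\big)+Z_h+o(h^2),
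$$
where $Z_h=\int_{t-h}^{t+h}(h-|r-t|)\sqrt{2\Gamma}\,P_NdW(r)$ is $O(h^{3/2})$.

We claim that $\mathbb E\langle y_0,Z_h\rangle=O(h^{5/2})$. The variable $y_0$ is a function of $w(t)+\kappa G$ and has all moments. Replacing it by $y_0\mathbf 1_{|y_0|\le h^{-1/2}}$ costs $O(h)$ in $L^2(\Omega)$. Averaging this truncation over $G$ gives a function of $w(t)$ with Lipschitz constant $O(h^{-1/2})$. Now $w(t)=w(t-h)+hp(t-h)+O(h^{3/2})$ in $L^2(\Omega)$. So this function is within $O(h)$ of a variable determined at time $t-h$, and such a variable is orthogonal to $Z_h$. The claim follows.

Since $\mathbb E\langle y_0,q\rangle=0$, the upper symmetric second derivative of $\psi$ satisfies
$$
\overline D^2\psi(t)\le2K-\mathbb E\big\langle y_0,\ \nabla U_t(w)-\mathsf D^2\zeta+\Gamma(p-q)\big\rangle . \tag{22}
$$

*Step 2: coercivity.* Replacing $y_0$ by $w-\zeta$ in (22) costs at most $C_N\kappa$, uniformly in $t$. We choose $\kappa$ so that this is at most $1$.

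Apply Section 4 to the coupling $(w,\zeta)$, with its own $z$, $v$ and $Q$. Put $D=\mathbb E\int(\frac\lambda2v^2+M(v))$. By Lemma 6 and (8),
$$
\begin{aligned}
\Theta\,\mathbb E\langle w-\zeta,\nabla U_t(w)-\mathsf D^2\zeta\rangle
&=\mathbb E\int\big(|\nabla v|^2+vf(u)-\tfrac{b^2}4uv-\lambda'zv\big)\\
&\approx\mathbb E\int\big(|\nabla v|^2+\lambda v^2+vM'(v)\big)\ \ge\ \mathbb E\|\nabla v\|_2^2+2D .
\end{aligned}
$$
We have $D\approx[V]$ and $Q\asymp\mathbb E\|\nabla v\|_2^2+D$. So for $\theta<1$ the left side is at least
$$(2-\theta)[V]+c\theta Q-C_\theta\lambda.$$
By (8), the friction term in (22), multiplied by $\Theta$, is bounded by
$$\Gamma(Q/\lambda)^{1/2}(2\Theta K)^{1/2}=o(1)(Q+\Theta K).$$
Absorb the term $o(1)Q$, and use $|[V]|+\Theta K\lesssim A$. After renaming $\theta$,
$$
\Theta\,\overline D^2\psi\le2\Theta K-2[V]+\theta A+C_\theta\lambda . \tag{23}
$$

*Step 3: integration.* The right side of (23) is bounded on $[a,2a]$. By Schwarz's theorem on symmetric derivatives, $\psi$ is semiconcave. Its distributional second derivative therefore has nonpositive singular part, and (23) holds for $\psi''$ in the sense of distributions.

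Choose $\chi\in C_c^\infty(a,2a)$ with $0\le\chi\le1$, equal to $1$ outside a set of length $\theta a$, and with $|\chi^{(j)}|\lesssim_\theta a^{-j}$. Test (23) against $\chi\omega$. By (21) and (8),
$$
\int|(\chi\omega\Theta)''|\,\psi\,dt\lesssim_\theta\frac{Y(a)}{\lambda(a)a^2}=o(1)\,Y(a).
$$
By (16), the set where $\chi\ne1$ contributes $O(\theta Y(a))$ to the integral in the lemma. Renaming $\theta$ completes the proof. ∎

*Proof of Proposition 7 for cold data.* By (20) and Lemma 9,
$$Y(2a)\le(1+2\theta)Y(a)+C_\theta a.$$
By Lemma 8, $Y(t_0)\lesssim L^{C\eta}t_*s_*\le L^{C\eta}$. Take $\theta=\eta$ and iterate over the $O(\log L)$ dyadic intervals in $J$, using (18) between dyadic times. This gives $Y\lesssim L^{C\eta}$ on $J$. ∎

## 8. Removing the Galerkin projection

**Proposition 10.** There are a process $u^\sharp$ and a constant $c>0$ with the following properties. The total variation distance between the laws of $u^\sharp$ and $u$ on $[0,T]$ tends to $0$. With high probability,
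$$P_Nu_N=u^\sharp\ \text{ on }[0,T],\qquad\sup_{t\le T}\|P_{>N}u_N\|_2\le N^{-c}.$$

*Proof.* Put $q=4k+2$.

*Step 1: higher integrability.* We show that, with high probability,
$$
\int_{t_1}^T\|u\|_q^q\,dt\le(\log N)^C. \tag{24}
$$
Proposition 7, (16) and Lemma 8 give $\mathbb E\int u^{2k+2}\le L^C$ on $[t_1,T]$. Also $L+\alpha^{-2}\lesssim\log N$. Hence the quantities
$$\operatorname{Ent}(\rho_{t_1}|\mu),\qquad\mathbb E|R_{t_1}|,\qquad\mathbb E\int_{t_1}^T|\partial_tR_t|\,dt,\qquad-\inf_{t,w}R_t(w)$$
are all at most a power of $\log N$. For the entropy, use (19) for cold data. For warm data, use $A(0)\lesssim\lambda$ and $\operatorname{Ent}(\nu_\lambda|\nu_1)\lesssim\lambda^2$.

Let $\varrho=d\rho_{t_1}/d\mu$, and recall that $\int(\log\varrho)_+d\rho_{t_1}\le\operatorname{Ent}(\rho_{t_1}|\mu)+1$. If $B$ is a sufficiently large power of $\log N$, the event
$$
\mathcal G=\Big\{\log\varrho(w(t_1),p(t_1))\le B,\quad R_{t_1}\le B,\quad\int_{t_1}^T|\partial_tR_t|\,dt\le B\Big\}
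$$
has high probability. By Lemma 4(b), for every Borel set $O$,
$$
\mathbb P(\mathcal G,\ w(t)\in O)\le e^{3B}\int_Oe^{-R_t}d\nu_1\le e^{4B}\nu_1(O).
$$
Under $\nu_1$ the pointwise variance is $O(\log N)$, so $\nu_1(\|w\|_q>r)\le Ce^{-cr^2/\log N}$. Hence $\mathbb E[\mathbf 1_{\mathcal G}\|w(t)\|_q^q]\lesssim(B\log N)^{q/2}$. Markov's inequality gives (24).

*Step 2: comparison.* Increase the power defining $B$ so that $B$ exceeds the bound in (24). Let $\Omega_0$ be the event that $\|P_{>N}(u_N,\partial_tu_N)(t_1)\|_{\mathcal H^1}\le B$ and, for cold data, that $\varsigma>t_1$. By (7), it has high probability once the power is large enough.

On $\Omega_0$, let $\varsigma'$ be the first time at which $\int_{t_1}^t\|P_Nu_N\|_q^q\,dr=B$, capped at $T$. Off $\Omega_0$, put $\varsigma'=t_1$.

Write $h=P_{>N}u_N$. On $\Omega_0$ and for $t_1\le t\le\varsigma'$, the embedding $H^{1-2/q}\subset L^q$ and the linear energy estimate give
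$$
\|h(t)\|_q\lesssim N^{-2/q}\Big(B+\int_{t_1}^t\big(1+\|P_Nu_N\|_q+\|h\|_q\big)^{2k+1}dr\Big).
$$
A continuity argument yields $\|h(t)\|_q\le N^{-1/q}$. Define the adapted force
$$
d=\mathbf 1_{t_1\le t<\varsigma'}\,P_N\big(f(u_N)-f(P_Nu_N)\big).
$$
By Hölder's inequality, it satisfies the deterministic bound
$$\alpha^{-2}\int\|d\|_2^2\,dt\lesssim N^{-2/q}B\log N\to0.$$

Let $u^\sharp=u$ up to time $t_1$, and afterwards let $u^\sharp$ solve (6) with the additional force $-d$. Girsanov's bound and Pinsker's inequality give the claim about total variation. In particular, $u^\sharp$ satisfies (24) with high probability.

On $\Omega_0$, uniqueness gives $u^\sharp=P_Nu_N$ up to time $\varsigma'$. Therefore $\varsigma'=T$ with high probability. On $[0,t_1]$, the bound for $P_{>N}u_N$ follows from (7). ∎

## 9. Proof of Theorem 1, except for the cold cubic case

By Proposition 10, it suffices to prove the theorem for $u$. We may assume $\varepsilon<1$. On $J$, (16) and Proposition 7 give
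$$\mathbb E\|u(t)\|_{H^{-\varepsilon/2}}^2\lesssim1+Q/\lambda\lesssim L^{C\eta}/\tau.$$
For cold data, Lemma 8 also gives $\mathbb E\int_0^{t_0}\|u\|_2^2\,dt\lesssim L^{C\eta}t_*s_*\le L^{C\eta}$. Therefore
$$
\mathbb E\|u\|^2_{L^2([0,T];H^{-\varepsilon/2})}\lesssim L^{C\eta}. \tag{25}
$$

Put $h=L^{-1/14}$, so that $h\ge t_0$. Let $\varphi=P_N\varphi$ be smooth and supported in $[h,T-h]\times\mathbb T^2$. Testing (6) against $\varphi/\lambda$ gives
$$
\iint u\varphi=-\iint(f(u)-\lambda u)\frac\varphi\lambda-\iint u\,(\partial_t^2-\gamma\partial_t-\Delta)\frac\varphi\lambda+\alpha\int\Big\langle\frac\varphi\lambda,dW\Big\rangle .
$$
On the support of $\varphi$ we have $\lambda\gtrsim s\gtrsim Lh$. Estimate the first term by (14) and Proposition 7, the second by (25), and the third by Itô's isometry. This gives
$$
\mathbb E\Big|\iint u\varphi\Big|\lesssim L^{C\eta-1/2}h^{-3}\|\varphi\|_{C^3}. \tag{26}
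$$

Extend $u$ by zero outside $[0,T]$, and let $\hat u(\sigma,n)$ be its space-time Fourier transform. Put $N_0=h^{-1/20}$ and $\mathcal B=\{|\sigma|+|n|\le N_0\}$.

For $(\sigma,n)\in\mathcal B$, cut off the exponential smoothly within distance $2h$ of $t=0$ and $t=T$. The resulting test function has $C^3$ norm $O(h^{-3})$. Apply (26) to it, and (25) to the two end pieces. We get
$$
\mathbb E|\hat u(\sigma,n)|\lesssim L^{C\eta}\big(L^{-1/2}h^{-6}+N_0h^{1/2}\big)\lesssim L^{C\eta}N_0h^{1/2}.
$$
The set $\mathcal B$ has measure $O(N_0^3)$, and $\mathbb E\|\hat u\|_{L^\infty(\mathcal B)}\lesssim N_0L^{C\eta}$ by (25). Interpolating between $L^1(\mathcal B)$ and $L^\infty(\mathcal B)$,
$$
\mathbb E\|\hat u\|_{L^2(\mathcal B)}\lesssim L^{C\eta}N_0^{5/2}h^{1/4}=L^{C\eta}h^{1/8}.
$$
Outside $\mathcal B$ we use (25). Altogether,
$$
\mathbb E\|u\|_{H^{-\varepsilon}([0,T];H^{-\varepsilon})}\lesssim L^{C\eta}\big(h^{1/8}+N_0^{-\varepsilon/2}\big).
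$$
For small $\eta$, this is bounded by a negative power of $L$. ∎

## 10. The cold cubic case and Theorem 2

Now $k=1$ and $\lambda(t)=\Lambda\int_0^te^{-\gamma r}dr$. In this section put $t_*=\Lambda^{-1/3}$ and
$$\mathcal L=\partial_t^2+\gamma\partial_t-\Delta+\lambda(t).$$
We use the decomposition of [HRW, OOR] with this time-dependent mass.

**Linear estimates.** Let $x$ solve $\ddot x+\gamma\dot x+(|n|^2+\lambda)x=0$. Put
$$m(t)^2=|n|^2+\lambda(\max(t,t_*)),\qquad m_n=m(0)\asymp|n|+t_*^{-1}.$$
Since $m$ is nondecreasing, the quantity $e=x^2+\dot x^2/m^2$ satisfies
$$
\dot e\le Ct_*^{-1}\mathbf 1_{t\le t_*}\,e . \tag{27}
$$
Thus the Green function of $\mathcal L$ satisfies $|G_n(t,r)|\lesssim m_n^{-1}$. Consequently, its Duhamel operator maps $L^1_tH^{-\delta}$ to $C_tH^{1-2\delta}$ with norm $O(t_*^\delta)$.

For $t\ge t_*$, the function $\beta=\dot m/m^2=\dot\lambda/(2m^3)$ is positive, decreasing and at most $1$. So $I=me+\beta x\dot x$ is comparable to $me$. Direct differentiation gives
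$$
\dot I=-2\gamma\dot x^2/m+(\dot\beta-\gamma\beta)x\dot x\le(|\dot\beta|+\gamma)I .
$$
Hence $e(t)\lesssim e(0)\,m_n/m(t)$.

Let $\mathcal Ly=0$ with data $(u_0,u_1)$. Apply the last bound for $|n|\le t_*^{-1}$, and (27) for the other modes. This gives
$$
\|y(t)\|_2\lesssim(1+t/t_*)^{-1/4}. \tag{28}
$$
For fixed $n$, the equation for $r\mapsto\hat y(t_*r,n)$ converges to the Airy equation, and its data converge to $(\hat u_0(n),0)$. By (27) and dominated convergence, $y(t_*r)\to\mathcal A(r)u_0$ in $L^2$, locally uniformly in $r$. Since $\mathcal A(r)\to0$ as $r\to\infty$, (28) implies
$$
\sup_{t\le T}\|y(t)-\mathcal A(t/t_*)u_0\|_2\to0 . \tag{29}
$$

**The Gaussian term.** Let $\mathcal Lz=\alpha P_N\xi$ with zero data. Itô's formula for $e$, with (27) and the Burkholder–Davis–Gundy inequality, gives $\mathbb E\sup_t|\hat z(t,n)|^2\lesssim m_n^{-2}$. So for $\varepsilon<1$,
$$
\mathbb E\sup_{t\le T}\|z(t)\|_{H^{-\varepsilon}}^2\lesssim t_*^{\varepsilon}, \tag{30}
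$$
and (5) holds for $z(t)$ with $a=O(1)$.

For $|n|>L$, Duhamel's formula gives $G_n(t,r)=S_n(t-r)+O(L|n|^{-2})$. By (2),
$$\mathbb E|\hat z(t,n)|^2=\Theta(t)|n|^{-2}+O(L|n|^{-3})\qquad(L<|n|\le N).$$
The lower modes contribute $O(\log L)$ in total. Hence $\sigma(t)=\mathbb Ez(t,x)^2$ satisfies $3\sigma-\lambda=O(\log L)$, uniformly on $[0,T]$.

**The remainder.** The function $v=u_N-z$ has data $(u_0,u_1)$ and solves
$$
-\mathcal Lv=v^3+3zv^2+3:\!z^2\!:v\,+:\!z^3\!:+\,(3\sigma-\lambda+a_1)(z+v)+a_0 .
$$
Fix a small $\delta>0$, and put $Z=1+\sum_{i=1}^3\|:\!z^i\!:\|_{L^1_tW^{-\delta/2,\infty}}$. Then $\mathbb EZ\lesssim1$. Sobolev embedding and the standard product estimates in $H^{-\delta}$, as in [OOR, Section 3], give
$$
\|v-y\|_{C([0,t];H^{1-2\delta})}\lesssim t_*^\delta(\log L)\,Z\,\big(1+\|v\|_{C([0,t];H^{1-2\delta})}\big)^3 .
$$
By (27), $y$ is bounded in $C_tH^1$. A continuity argument shows that $\|v-y\|_{C([0,T];H^{1-2\delta})}\le t_*^{\delta/2}$ with high probability.

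With (29) and (30), this proves Theorem 2. With (28) and (30), it shows that $\|u_N\|_{L^2([0,T];H^{-\varepsilon})}\le L^{-c}$ with high probability, for some $c>0$. This completes the proof of Theorem 1. ∎

## 11. Proof of Theorem 3

By the symmetry $u\mapsto-u$, we may assume $u_0(x_0)=4c>0$ at some point $x_0$. Constants in this section may depend on $c$, but not on the small time $T$.

The free solution $\ell$ is continuous. So for small $T$ we have $\ell\ge3c$ on the cone $\mathcal C=\{|x-x_0|\le2T-t,\ 0\le t\le T\}$. As long as the solution exists, $v=u_N-\Psi$ is continuous and satisfies
$$
v(t)=\ell(t)+\int_0^tS(t-r)(\Psi+v)^{2k+1}(r)\,dr .
$$
Put $\phi(t)=c(1-t/T)^{-2}$. We claim that for $N\ge N(T)$, with probability at least $1-CT^{1/8}$,
$$
\int_0^tS(t-r)(\Psi+\phi)^{2k+1}(r)\,dr>\phi(t)-3c\quad\text{on }[0,T)\times\mathbb T^2 . \tag{31}
$$

Assume (31). The kernel of $S$ is nonnegative and supported in the light cone, and $x\mapsto x^{2k+1}$ is increasing. So there can be no first point of $\mathcal C$ at which $v=\phi$. Thus $v>\phi$ in $\mathcal C$ while the solution exists, and the lifespan is at most $T$. Letting $N\to\infty$ and then $T\to0$ proves the theorem.

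To prove (31), expand by (4). By (2), the variance of $\Psi$ satisfies $1+\mathbb E\Psi(r,x)^2\asymp1+Lr$. Since $\phi\ge c$, the terms without a Wick power contribute at least a constant times
$$
\mathcal M(t)=\int_0^t(t-r)\big((Lr)^k\phi+\phi^{2k+1}\big)\,dr .
$$
For $i\ge1$, the coefficient of $:\!\Psi^i\!:$ is $O((Lr)^k+\phi^{2k})$. Let
$$Z(r)=r^{-1/2}\sum_{i=1}^{2k+1}\|:\!\Psi^i(r)\!:\|_{W^{-1/16,\infty}}.$$
By (5), $\|Z\|_{L^{16}(0,T)}\le T^{-1/8}$ with probability at least $1-CT^{1/8}$. On this event, (3) and Hölder's inequality bound the remaining terms by
$$
\begin{aligned}
C\int_0^t(t-r)^{15/16}r^{1/2}Z(r)\big((Lr)^k+\phi^{2k}\big)dr
&\lesssim T^{-1/8}\big(L^kt^{k+19/8}+T^{1/2}(T-t)^{15/8}\phi(t)^{2k}\big)\\
&\lesssim T^{1/4}\big(\mathcal M(t)+(T-t)^2\phi(t)^{2k+1}\big).
\end{aligned}
$$
Here we used $\phi(r)=\phi(t)\big(1+\frac{t-r}{T-t}\big)^{-2}$.

If $t\le T/5$, then $\phi(t)<2c$. The left side of (31) is then at least $-CT^2>-c$, so (31) holds.

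If $t\ge T/5$, restrict the integral defining $\mathcal M$ to $t-r\le(T-t)/8$. This gives
$$
\mathcal M(t)\gtrsim(T-t)^2\big((LT)^k\phi(t)+\phi(t)^{2k+1}\big)\gtrsim(T-t)^2(LT)^{k/2}\phi(t)^{k+1}\gtrsim T^2(LT)^{k/2}\phi(t).
$$
For small $T$, the first inequality lets us absorb the error terms. The last one then gives (31) once $L$ is large. ∎
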